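\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Special values in nearly polynomial quantum time]{Special values of $L$-functions of totally real fields in nearly polynomial quantum time}
\author{Claude}
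\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Hecke character of finite order of a totally real field $F$ of arbitrary degree. We give a quantum algorithm which computes the algebraic number $L(\chi,1-k)$ exactly in time $B^{O(\log\log B)}$, where $B$ bounds $k$ and the length of the input. In particular $\zeta_F(-1)$ and the odd part of the order of $K_2(\cO_F)$ are found in time $(\log D_F)^{O(\log\log\log D_F)}$, where earlier methods need a power of the discriminant $D_F$. We also show that these numbers are computed by quantum circuits of polynomial size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $n$ and discriminant $D_F$, and let $\chi$ be a Hecke character of $F$ of finite order. By a theorem of Siegel and Klingen \cite{Si} the numbers $L(\chi,1-k)$, $k\geq 1$, are algebraic and depend Galois equivariantly on $\chi$. They give orders of $K$-groups, Euler characteristics of arithmetic groups and masses of quaternion orders, and their exact computation has a long history. One can use the formulas of Siegel \cite{Si} or Shintani \cite{Shi}, or evaluate the $L$-function numerically and round \cite{Co}, \cite{KV}. For $K$-groups see also \cite{BG} and, for abelian fields, \cite{LQ}. The cost of all these methods is at least a power of $D_F$, although $\zeta_F(-1)$ has only $O(\log D_F)$ digits.

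Much more is known about the leading term of $\zeta_F$ at $s=0$. Hallgren \cite{Hal} and Schmidt and Vollmer \cite{SV} computed unit groups of fields of fixed degree in quantum polynomial time, and Hallgren did the same for class groups under the generalized Riemann hypothesis. The restriction on the degree was removed in \cite{EHKS} and \cite{BS}. These algorithms rely on the reduction theory of ideals, for which no substitute is known in higher $K$-groups. As far as we know, no subexponential algorithm, classical or quantum, has been given even for $\zeta_F(-1)$ with $F$ a general cubic field.

Theorem \ref{main} below supplies such an algorithm for all $F$, $\chi$ and $k$, with a running time close to polynomial. The guiding principle is that an exact class number formula, valid at every prime, determines the ideal generated by an $L$-value, and that the right generator can then be singled out by a rough approximation. The main inputs are the minus part of the equivariant Tamagawa number conjecture \cite{DKS}, the congruences of Deligne and Ribet \cite{DR} and the $S$-unit algorithm of Biasse and Song \cite{BS}.

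We fix some conventions. For a number field $H$ let $\cO_H$ be its ring of integers and $D_H$ the absolute value of its discriminant. The character $\chi$, of order $m$, is \emph{given} by a defining polynomial over $\Q$ of the cyclic extension $H/F$ which it cuts out, together with the generator $g$ of $\Gal(H/F)$ for which
$$\chi(g)=\zeta_m:=e^{2\pi i/m}.$$
We regard $\chi$ as a function on ideals by means of the arithmetic Frobenius, and $L(\chi,s)$ is the primitive $L$-function. Elements of $\Q(\zeta_m)$ are written in the power basis. Randomized and quantum algorithms may fail with probability $1/3$, which can be made exponentially small by repetition. Implied constants are absolute unless we say otherwise.

\begin{theorem}\label{main}
There is a quantum algorithm which, given a character $\chi$ of finite order of a totally real field and an integer $k\geq 1$, computes
$$L(\chi,1-k)\in\Q(\zeta_m)$$
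in time $B^{O(\log\log B)}$, where $B\geq 16$ is a bound for $k$ and for the bit length of the input. It uses only $B^{O(1)}$ quantum gates, all other steps being classical and randomized.
\end{theorem}

\begin{remark}
Every $F$ has a defining polynomial of length $(\log D_F)^{O(1)}$. For such an input and fixed $k$ the time needed for $\zeta_F(1-k)$ is $(\log D_F)^{O(\log\log\log D_F)}$. We do not reach polynomial time by a single algorithm, but see Theorem \ref{main2}.
\end{remark}

\begin{remark}\label{inputs}
Two of the results we quote are, to our knowledge, available only as preprints. One is Theorem \ref{etnc}. The other is the following theorem of Liu \cite[Thm.~17.1]{Liu}, which extends the result of \cite{OAI} on Dirichlet $L$-functions.
\begin{itemize}
\item[(Z)] There is an absolute constant $b<1$ such that no Dedekind zeta function has a zero with $\mathrm{Re}(s)>b$.
\end{itemize}
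We use (Z) only to exclude a Landau--Siegel zero when applying Lemma \ref{generators}. It is not needed for $\zeta_F(1-k)$ if $F$ has bounded degree and no quadratic subfield, see Remark \ref{noZ}.
\end{remark}

\begin{corollary}[$K$-groups]
For $F$ totally real and $k\geq 2$ even, the odd part of $|K_{2k-2}(\cO_F)|$ can be computed in quantum time $B^{O(\log\log B)}$.
\end{corollary}

\begin{proof}
By Wiles' theorem \cite{Wi} and the Quillen--Lichtenbaum isomorphism \cite[Ch.~VI, \S8]{We} this number is the odd part of $|w_k(F)\zeta_F(1-k)|$. Here an odd prime power $q$ divides $w_k(F)$ if and only if $[F(\mu_q):F]$ divides $k$. Such a $q$ is at most $2nk$, so the odd part of $w_k(F)$ is found in polynomial time.
\end{proof}

\begin{corollary}[Euler characteristics and masses]
The same time bound holds for the Euler characteristic of $\mathrm{SL}_2(\cO_F)$ and for the mass of a maximal order in a totally definite quaternion algebra over $F$ of given discriminant $\mathfrak D$.
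\end{corollary}

\begin{proof}
The first number is $\zeta_F(-1)$ by \cite{Har}. By Eichler's formula (see \cite{KV}) the second is
$$2^{1-n}h_F\,|\zeta_F(-1)|\prod_{\fp\mid\mathfrak D}(N\fp-1),$$
and the class number $h_F$ is obtained from Lemmas \ref{generators} and \ref{units}.
\end{proof}

\begin{corollary}[Stickelberger elements]
Given an abelian extension $H/F$ with $F$ totally real, the values at $s=1-k$ of the partial zeta functions of all $\sigma\in\Gal(H/F)$ can be computed within the same time bound.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to each character of $\Gal(H/F)$, remove the Euler factors at the ramified primes and use Fourier inversion.
\end{proof}

If we allow a precomputation which depends only on the length of the input, the bound becomes polynomial.

\begin{theorem}\label{main2}
For every $B$ there is a quantum circuit with $B^{O(1)}$ gates which computes $L(\chi,1-k)$ for all inputs of Theorem \ref{main} bounded by $B$.
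\end{theorem}

\emph{The method and its relation to earlier work.} The value $L(\chi,1-k)$ is assembled from its residues modulo many small primes $\ell$, as in Harvey's algorithm for Bernoulli numbers \cite{Hv}. The residue at $\ell$ is that of $L(\chi',0)$ for a character $\chi'$ of $\Gal(H(\mu_\ell)/F)$ (section \ref{sec:red}). This use of cyclotomic extensions is analogous to Kedlaya's use of constant field extensions in his quantum algorithm for the zeta function of a curve \cite{Ke}. The ideal generated by $L(\chi',0)$ is read off from $S$-units (section \ref{sec:ideal}).

The difficulty is that $L(\chi',0)$ lies in a cyclotomic field of large degree, so that the ideal leaves a unit undetermined, while in time $T$ the Euler product gives only about $\log T$ digits of the complex values (section \ref{sec:arch}). Rounding with respect to cyclotomic units, as in \cite{CDPR}, would require an unproved bound for real cyclotomic class numbers. We use instead the idea of Gentry and Szydlo \cite{GS}, developed by Lenstra and Silverberg \cite{LS}, of raising the unknown generator to a power $t$ which makes it congruent to $1$ modulo a large integer. Kirchner \cite{Ki} showed that this method tolerates approximate data, and Prop.~\ref{recover} is a statement of the same kind. We prove it for all cyclotomic fields by choosing $t$ as in the primality test of Adleman, Pomerance and Rumely \cite{APR}. The size of $t$ is the only reason why Theorem \ref{main} falls short of polynomial time.

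\section{Reduction to the value at zero}\label{sec:red}

This section shows that it is enough to treat $k=1$ and totally odd $\chi$, see Prop.~\ref{reduction}.

We use the following standard tools without further comment \cite{Le}. Integers are factored in quantum polynomial time \cite{Sho}. Given this, one finds in polynomial time rings of integers, factorizations of ideals, ramification groups and conductors. Factoring polynomials over number fields, forming composita and fixed fields, and linear algebra with finitely generated abelian groups take classical polynomial time. Once $\cO_H$ is known, the primes above a given prime number and their Frobenius elements are found in classical randomized polynomial time. For $H\neq\Q$ the degree of $H$ and the logarithm of its class number are $O(\log D_H)$.

We say that $\chi$ has \emph{parity $k$} if it takes the value $(-1)^k$ on every complex conjugation. Otherwise $L(\chi,1-k)=0$ by the functional equation, with the single exception $\zeta_\Q(0)=-1/2$.

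\begin{theorem}[Deligne--Ribet \cite{DR}, see also \cite{Wi}]\label{dr}
\leavevmode
\begin{itemize}
\item[a)] Let $\chi$ have parity $k\geq 2$ and let $c\nmid D_H$ be a prime number. Then
$$(1-\chi(c\cO_F)c^{nk})L(\chi,1-k)\in\Z[\zeta_m,1/c].$$
\item[b)] Let $\ell$ be an odd prime, $\omega$ the Teichm\"uller character, and $\psi$ a totally even $\overline{\Q}_\ell$-valued character of $F$ of finite order which does not factor through the cyclotomic $\Z_\ell$-extension. There are $u\in 1+\ell\Z_\ell$ and $G_\psi\in\Z_\ell[\psi][[T]]$ such that for all $j\geq 1$
$$G_\psi(u^j-1)=L(\psi\omega^{-j},1-j)\prod_{\fl\mid\ell}\bigl(1-\psi\omega^{-j}(\fl)N\fl^{j-1}\bigr).$$
\end{itemize}
\end{theorem}

\begin{lemma}\label{congruence}
Let $\chi$ have parity $k\geq 2$, let $\ell>k+1$ be a prime not dividing $mD_H$, and let $\fL$ be a prime of $\Q(\zeta_m,\zeta_{\ell-1})$ above $\ell$. Let $\omega_\fL$ be the complex character of $\Gal(F(\mu_\ell)/F)=(\Z/\ell)^\times$ with $\omega_\fL(a)\equiv a\bmod\fL$. Then $\chi\omega_\fL^{k-1}$ is totally odd and
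$$L(\chi,1-k)\equiv L(\chi\omega_\fL^{k-1},0)\mod\fL,$$
both sides being integral at $\fL$.
\end{lemma}

\begin{proof}
The first assertion is clear. Since $\ell$ is unramified in $H$, the character $\chi$ is trivial on the inertia group of any prime $\fl\mid\ell$ of $F$, and $\omega_\fL$ has order $\ell-1$ on it. As $\ell-1>k$, the restriction of $\psi=\chi\omega_\fL^k$ to this group is nontrivial of order prime to $\ell$. So Theorem \ref{dr} b) applies to $\psi$ in the completion at $\fL$. The values of $G_\psi$ at $u^k-1$ and $u-1$ are integral and congruent modulo $\fL$. For $j=k$ the Euler factors are congruent to $1$ because $k\geq 2$. For $j=1$ they equal $1$ because $\chi\omega_\fL^{k-1}$ is ramified at every $\fl\mid\ell$.
\end{proof}

\begin{prop}\label{reduction}
The value $L(\chi,1-k)$ can be computed in quantum polynomial time from $B^{O(1)}$ values $L(\chi',0)$, where the $\chi'$ are totally odd characters of $F$ given by data of length $B^{O(1)}$.
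\end{prop}

\begin{proof}
We may assume that $\chi$ has parity $k\geq 2$. Let $c_1,c_2$ be the two least primes not dividing $D_H$ and put $w=(c_1^{nkm}-1)(c_2^{nkm}-1)$. Since $1-\chi(c_i\cO_F)c_i^{nk}$ divides $w$, Theorem \ref{dr} a) gives
$$x:=w\,L(\chi,1-k)\in\Z[\zeta_m].$$
By the functional equation every conjugate of $L(\chi,1-k)$ has absolute value at most $D_H^kk^{nk}$. Hence the coordinates of $x$ have $B^{O(1)}$ digits.

Let $\ell$ be as in Lemma \ref{congruence}. It is unramified in $\Q(\zeta_m)$, so the values $L(\chi\omega_\fL^{k-1},0)$ for all $\fL\mid\ell$ determine $x$ modulo $\ell\Z[\zeta_m]$. By Chebyshev's estimate the product of the admissible primes $\ell\leq B^{O(1)}$ exceeds twice the largest possible absolute value of a coordinate of $x$. The Chinese remainder theorem then gives $x$. The characters which occur cut out subfields of $H(\mu_\ell)$, and these are computed in time polynomial in $B$ and $\ell$.
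\end{proof}

From now on $\chi$ is totally odd. Then $m$ is even, $H$ is a CM field with complex conjugation $g^{m/2}$, and $L(\chi,0)\neq 0$. We put
$$G=\Gal(H/F),\qquad \cO=\Z[\zeta_m].$$

\section{The equivariant class number formula}\label{sec:ideal}

In section \ref{sec:formula} we express the fractional ideal $L(\chi,0)\cO$ in terms of $S$-units, for $S$ large enough to generate the class group. It is essential that the primes dividing $m$ are included. In section \ref{sec:gen} we find such a set $S$, and in section \ref{sec:comp} we compute the ideal.

\subsection{Descent to $\cO$}\label{sec:formula}
Let $S$ be a finite set of places of $F$ which contains the archimedean places and those ramified in $H$, and such that the primes of $H$ above $S$ generate the class group of $H$. Let $U$ be the group of $S$-units of $H$, let $Y$ be the free abelian group on the places of $H$ above $S$, and let $X\subset Y$ be the subgroup of degree zero. Tate's canonical class \cite[Ch.~II]{Ta} is represented by an exact sequence
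$$0\to U\to P^0\to P^1\to X\to 0$$
with finitely generated $\Z[G]$-modules $P^0,P^1$ of finite projective dimension. The regulator
$$\lambda:U_\R\xrightarrow{\sim}X_\R,\qquad u\mapsto-\sum_w\log|u|_w\cdot w$$
therefore induces an isomorphism $\lambda:\det_{\R[G]}P^0_\R\simeq\det_{\R[G]}P^1_\R$. Put $\theta^*=\sum_\psi L_S^*(\bar\psi,0)e_\psi$, where $\psi$ runs through the characters of $G$, $e_\psi$ is the associated idempotent, and $L^*_S$ is the leading Taylor coefficient of the $L$-function without Euler factors in $S$.

\begin{theorem}[Dasgupta--Kakde--Silliman \cite{DKS}]\label{etnc}
The equality
$$\lambda\bigl(\det\nolimits_{\Z[G]}P^0\bigr)=\theta^*\cdot\det\nolimits_{\Z[G]}P^1$$
holds after extension of scalars to $\Z[G]/(1+g^{m/2})$.
\end{theorem}

This is the minus part of the equivariant Tamagawa number conjecture for $H/F$. Away from $2$ it is due to Bullach, Burns, Daoud and Seo \cite{BBDS}, building on \cite{DK}, and at $2$ it rests on \cite{DKSW}. It is often stated with an auxiliary set $T$ of primes, which multiplies both sides by the same Euler factors.

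Let $\Phi\in\Z[G]$ be the value at $g$ of the $m$-th cyclotomic polynomial and $\Psi$ the value at $g$ of its cofactor in $x^m-1$. The character $\chi$ identifies $\Z[G]/\Phi$ with $\cO$. For a $\Z[G]$-module $M$ write $M[\Phi]$ and $M/\Phi$ for the kernel and cokernel of $\Phi$. Let $I$ be the group of fractional ideals of $H$ supported above $S$ and let
$$\partial:U[\Phi]\to I[\Phi]$$
be the map $u\mapsto u\cO_H$. It is $\cO$-linear with finite kernel and cokernel. We denote the order ideal of a finite $\cO$-module $M$ by $|M|_\cO$, so that $\det_\cO M=|M|_\cO^{-1}$. Finally $m_v$ is the order of the decomposition group $G_v\subseteq G$.

\begin{prop}\label{formula}
There is an equality of fractional $\cO$-ideals
$$L(\bar\chi,0)\,\cO=\frac{2^n}{1-\zeta_m}\cdot\prod_v(1-\zeta_{m_v})\cdot\frac{|\coker\partial|_\cO}{|\ker\partial|_\cO},$$
where $v$ runs through the finite places of $F$ which ramify in $H$.
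\end{prop}

\begin{proof}
The module $\cO$ has a periodic free resolution over $\Z[G]$ whose differentials are alternately $\Phi$ and $\Psi$. For $P=P^0,P^1$ the groups $\Tor_i^{\Z[G]}(P,\cO)$ vanish for large $i$, hence for all $i\geq 1$. So $P/\Phi$ is the derived base change of $P$, and $\Psi$ induces an isomorphism $P/\Phi\simeq P[\Phi]$. We obtain an exact sequence
$$0\to U[\Phi]\xrightarrow{\Psi^{-1}}P^0/\Phi\to P^1/\Phi\to X/\Phi\to 0.$$
Let $S_1\subset S$ be the set of places which split completely in $H$ and put $r=|S_1|$. These places are finite. Since $\chi$ is faithful, $r$ is the $\cO$-rank of $X/\Phi$ and of $U[\Phi]$. As $\chi$ is odd we may extend scalars to $\cO$ in Theorem \ref{etnc}, and we find
\begin{equation}\label{basechange}
\chi(\Psi)^{-r}\,\lambda\bigl(\det\nolimits_\cO U[\Phi]\bigr)=L_S^*(\bar\chi,0)\cdot\det\nolimits_\cO(X/\Phi).
\end{equation}

We first evaluate the right side. The periodic resolution shows $\Tor_1^{\Z[G]}(\Z,\cO)=0$, so there is an exact sequence
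$$0\to X/\Phi\to Y/\Phi\to\cO/(1-\zeta_m)\to 0.$$
From $Y\simeq\bigoplus_{v\in S}\Z[G/G_v]$ we get
$$Y/\Phi\simeq\cO^{S_1}\oplus\bigoplus_{v\in S\setminus S_1}\cO/(1-\zeta_{m_v}),$$
and hence
\begin{equation}\label{right}
\det\nolimits_\cO(X/\Phi)=(1-\zeta_m)\prod_{v\in S\setminus S_1}(1-\zeta_{m_v})^{-1}\cdot\det\nolimits_\cO\cO^{S_1}.
\end{equation}

For the left side note that $\Z[G/G_v][\Phi]$ is zero if $G_v\neq 1$ and equals $\Psi\Z[G]$ if $G_v=1$. So $I[\Phi]$ maps isomorphically onto $\chi(\Psi)\cO^{S_1}\subseteq Y/\Phi$. On $U[\Phi]$ the regulator is $\partial$ followed by multiplication with $\log Nv$ in the component $v\in S_1$. The left side of (\ref{basechange}) therefore equals
\begin{equation}\label{left}
\prod_{v\in S_1}\log Nv\cdot\frac{|\coker\partial|_\cO}{|\ker\partial|_\cO}\cdot\det\nolimits_\cO\cO^{S_1}.
\end{equation}

Lastly, if $S_2$ is the set of finite unramified places in $S\setminus S_1$, then
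$$L_S^*(\bar\chi,0)=L(\bar\chi,0)\prod_{v\in S_1}\log Nv\prod_{v\in S_2}(1-\bar\chi(v)).$$
For $v\in S_2$ the root of unity $\bar\chi(v)$ has order $m_v$, so $1-\bar\chi(v)$ generates the same ideal as $1-\zeta_{m_v}$. Each of the $n$ archimedean places has $1-\zeta_{m_v}=2$. Substituting (\ref{right}) and (\ref{left}) into (\ref{basechange}) gives the proposition.
\end{proof}

\begin{remark}
If $H$ is imaginary quadratic with $t$ ramified primes, then $\ker\partial=\mu_H$ and $\coker\partial$ is the group of squares in the class group, of order $h_H/2^{t-1}$. We recover $L(\chi,0)=2h_H/|\mu_H|$ up to sign.
\end{remark}

\subsection{Generators of the class group}\label{sec:gen}
We need one analytic estimate \cite[Lemmas 5.4 and 5.6]{LO}. Let $\xi$ be a Hecke character of finite order and conductor $\ff$ of a number field $E$, and let $D\geq 3$ be a bound for $D_EN\ff$. Put $e_\xi=1$ if $\xi$ is trivial and $e_\xi=0$ otherwise. For $1<s\leq 2$ we have
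\begin{equation}\label{explicit}
\frac{L'}{L}(\xi,s)=-\frac{e_\xi}{s-1}+\sum_{|\mathrm{Im}\,\rho|\leq 1}\frac{1}{s-\rho}+O(\log D),
\end{equation}
where the sum is over nontrivial zeros and has $O(\log D)$ terms.

For an integer $J\geq 1$ let $\mathbf P_J$ be the distribution of the integer $j$ obtained by choosing $i$ uniformly in $\{1,\dots,J\}$ and then $j$ uniformly with $2^{i-1}<j\leq 2^i$. It is sampled in time $J^{O(1)}$, and
\begin{equation}\label{sampling}
\mathbf P_J(j)\geq\frac{1}{Jj}\qquad(2\leq j\leq 2^J).
\end{equation}

\begin{lemma}\label{generators}
Let $E\neq\Q$ be a number field and let $0<\kappa<1$ be such that $\zeta_E$ has no zero with $|\rho-1|<\kappa$. In classical randomized time polynomial in $\log D_E$ and $1/\kappa$ one can find a set of prime numbers such that the primes of $E$ above them generate the class group.
\end{lemma}

\begin{proof}
Put $d=[E:\Q]$, $\delta=c_0\kappa/\log D_E$, $s=1+\delta$ and $J=\lceil\delta^{-2}\rceil$, with $c_0>0$ a small absolute constant. Let $\xi$ be a nontrivial character of the class group. In (\ref{explicit}) the zeros of $L(\xi,s)$ contribute terms of positive real part, and each zero of $\zeta_E$ contributes at most $1/\kappa$ in absolute value. Hence
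\begin{align*}
\sum_{\fP}\sum_{a\geq 1}\bigl(1-\mathrm{Re}\,\xi(\fP)^a\bigr)\frac{\log N\fP}{N\fP^{as}}
&=-\frac{\zeta_E'}{\zeta_E}(s)+\mathrm{Re}\,\frac{L'}{L}(\xi,s)\\
&\geq\frac1\delta-O\Bigl(\frac{\log D_E}{\kappa}\Bigr)\geq\frac{1}{2\delta}.
\end{align*}
Call a prime number $p$ \emph{good} if $\xi(\fP)\neq 1$ for some $\fP\mid p$. The primes above $p$ contribute at most $4d\,p^{-s}\log p$ to the left side, and nothing unless $p$ is good. The primes $p>2^J$ together contribute $O(d\,\delta^{-3}2^{-1/\delta})$, which is less than $1$ if $c_0$ is small. Therefore
$$\sum_{p\leq 2^J\text{ good}}\frac1p\geq\frac{1}{4dJ}\Bigl(\frac1{2\delta}-1\Bigr)\geq\frac1{dJ}.$$
By (\ref{sampling}) a sample from $\mathbf P_J$ is a good prime with probability at least $1/(dJ^2)$. There are $D_E^{O(1)}$ characters $\xi$. So with high probability $O(dJ^2\log D_E)$ independent samples contain a good prime for every $\xi\neq 1$. The primes among these samples then have the required property.
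\end{proof}

By (Z) we may always take $\kappa=1-b$.

\begin{remark}\label{noZ}
Suppose that we only want $\zeta_F(1-k)$, that $n$ is bounded and that $F$ has no quadratic subfield. Lemma \ref{generators} is then applied to fields $F\subset E\subseteq F(\mu_\ell)$ with $\ell\leq B^{O(1)}$. By \cite[Lemma 3]{St} a zero $\rho$ of $\zeta_E$ with $|\rho-1|<1/(4\log D_E)$ is real and simple. It thus belongs to a real character of $\Gal(E/F)$ and is a zero of $\zeta_{F'}$, where $F'=F(\sqrt{\ell^*})$ and $\ell^*=(-1)^{(\ell-1)/2}\ell$. By \cite[Lemma 8]{St} either $1-\rho\geq 1/(4(2n)!\log D_{F'})$, or $\rho$ is a zero of the zeta function of a quadratic subfield of $F'$. The only such subfield is $\Q(\sqrt{\ell^*})$, and then $1-\rho\gg 1/\ell$ by \cite[Ch.~14]{Da}. So we may take $\kappa=B^{-O(1)}$, with a constant depending on $n$, without using (Z).
\end{remark}

\subsection{Computing the ideal}\label{sec:comp}

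\begin{lemma}\label{units}
Given a number field $E$ and a finite set $\Sigma$ of its primes, one can compute in quantum polynomial time a presentation of the group of $\Sigma$-units, with generators written as products of powers of elements of $E$. One can also compute the divisor map and the action of any given automorphism of $E$ which preserves $\Sigma$.
\end{lemma}

\begin{proof}
The algorithm of Biasse and Song \cite{BS} returns generators modulo torsion as products of powers of elements $\gamma_i\in E^\times$. Its running time is polynomial in $[E:\Q]$, $\log D_E$, $|\Sigma|$ and $\max_{\fP\in\Sigma}\log N\fP$. Let $\Gamma\subset E^\times$ be generated by the roots of unity, the $\gamma_i$, and their images under the powers of the automorphism. Ge's algorithm \cite{Ge} finds all multiplicative relations between given elements of $E^\times$ in polynomial time. This yields a presentation of $\Gamma$ on which the action is explicit. After factoring the generators we obtain the group of $\Sigma$-units as the kernel of the valuations outside $\Sigma$.
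\end{proof}

\begin{prop}\label{ideal}
The fractional ideal $L(\chi,0)\cO$ can be computed in quantum polynomial time.
\end{prop}

\begin{proof}
Apply Lemma \ref{generators} to $H$. Let $S$ consist of the places of $F$ above the resulting primes together with the archimedean and the ramified places. Lemma \ref{units} gives the $\Z[G]$-linear map $U\to I$, and linear algebra gives the finite $\cO$-modules $\ker\partial$ and $\coker\partial$. We factor their orders and compute their lengths at each prime of $\cO$ dividing these orders. Prop.~\ref{formula} now gives $L(\bar\chi,0)\cO$, whose complex conjugate is the required ideal.
\end{proof}

\section{Archimedean approximation}\label{sec:arch}

In this section we approximate the absolute values of all conjugates of $L(\chi,0)$ by a classical algorithm, and the argument of one conjugate by a quantum algorithm. We assume $m>2$, so that $\chi\neq\bar\chi$.

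Let $\ff$ be the finite part of the conductor of $\chi$ and $\fd$ the different of $F$. Choose a totally positive $\gamma\in F$ such that $\gamma\ff\fd$ is an integral ideal prime to $\ff$. For $x\in(\cO_F/\ff)^\times$ put $f(x)=\chi(\tilde x\cO_F)$, where $\tilde x$ is a totally positive lift of $x$, and extend $f$ by zero to $\cO_F/\ff$. Hecke's functional equation \cite[Ch.~VII]{Ne} reads
\begin{equation}\label{fe}
L(\chi,0)=\frac{\chi(\gamma\ff\fd)\,\tau\sqrt{D_F}}{(\pi i)^n}\,L(\bar\chi,1),\qquad
\tau=\sum_{x\in\cO_F/\ff}f(x)e^{2\pi i\Tr(\gamma x)},
\end{equation}
and $|\tau|^2=N\ff$.

\begin{lemma}\label{euler}
Given $\cO_H$ and $0<\eta<1$, one can compute $\log L(\chi,1)$ with error at most $\eta$ in classical randomized time polynomial in $B$ and $1/\eta$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3]{St} a zero of $\zeta_H$ with $|\rho-1|<1/(4\log D_H)$ is real and simple. A real zero of $L(\chi,s)$ is also a zero of $L(\bar\chi,s)$, hence a multiple zero of $\zeta_H$. So $L(\chi,s)$ has no zero in this disc, and (\ref{explicit}) gives
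$$\frac{L'}{L}(\chi,s)\ll(\log D_H)^2\qquad(1<s\leq 2).$$
Put $\delta=c_0\eta/(\log D_H)^2$ and $J=\lceil\delta^{-2}\rceil$. If $c_0$ is small enough, then $\log L(\chi,1)$ differs by at most $\eta/3$ from
$$\log L(\chi,1+\delta)=\sum_{j\geq 2}a(j).$$
Here $a(j)=-\sum_{\fp\mid j}\log(1-\chi(\fp)N\fp^{-1-\delta})$ if $j$ is prime, and $a(j)=0$ otherwise. We have $|a(j)|\leq 2nj^{-1-\delta}$, so the terms with $j>2^J$ contribute at most $2n\,2^{-1/\delta}/\delta\leq\eta/3$.

The remaining sum is the mean of the random variable $a(j)/\mathbf P_J(j)$ under $\mathbf P_J$. By (\ref{sampling}) this variable is bounded by $2nJ$. By Hoeffding's inequality the average of $O((nJ/\eta)^2)$ samples is within $\eta/6$ of the mean with high probability. Each sample is evaluated to within $\eta/6$ in time polynomial in $B$ and $J$.
\end{proof}

The next lemma is the algorithm of van Dam and Seroussi \cite{vDS}, applied to the ring $\cO_F/\ff$.

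\begin{lemma}\label{gauss}
One can compute $\tau/|\tau|$ with error at most $\eta$ in quantum time polynomial in $B$ and $1/\eta$.
\end{lemma}

\begin{proof}
The function $f$ is evaluated by factoring $\tilde x\cO_F$ and computing Frobenius elements. This can be done in superposition with exponentially small error. The uniform superposition over $(\cO_F/\ff)^\times$ is prepared separately for each prime power dividing $\ff$, where at least half of the residues are units. So we can prepare the unit vector proportional to $\sum_xf(x)|x\rangle$. The pairing $e^{2\pi i\Tr(\gamma xy)}$ on $\cO_F/\ff$ is perfect, and since $f$ is primitive we have
$$\sum_xf(x)e^{2\pi i\Tr(\gamma xy)}=\tau\bar f(y).$$
Consider the quantum Fourier transform for this pairing, followed by multiplication of $|y\rangle$ with $f(y)^2$ for each unit $y$. Our vector is an eigenvector of this unitary operator with eigenvalue $\tau/|\tau|$, which is found by phase estimation.
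\end{proof}

\begin{prop}\label{approx}
Assume that $m>2$ and that $\cO_H$ and $\ff$ have been computed.
\begin{itemize}
\item[a)] The numbers $\log|\sigma L(\chi,0)|$, $\sigma\in\Gal(\Q(\zeta_m)/\Q)$, can be computed with error at most $\eta$ in classical randomized time polynomial in $B$ and $1/\eta$.
\item[b)] If $L(\chi,0)$ is known up to a root of unity of $\Q(\zeta_m)$, it can be computed exactly in quantum polynomial time.
\end{itemize}
\end{prop}

\begin{proof}
The conjugates of $L(\chi,0)$ are the $L(\chi^a,0)$ with $a\in(\Z/m)^\times$, and no such $\chi^a$ is real. So a) follows from (\ref{fe}) and Lemma \ref{euler}. The field $\Q(\zeta_m)$ contains exactly $m$ roots of unity. For b) it therefore suffices to know the argument of $L(\chi,0)$ with error less than $\pi/m$. This is provided by (\ref{fe}) and Lemmas \ref{euler} and \ref{gauss} with $\eta=1/(2m)$.
\end{proof}

\section{Recovering a generator}\label{sec:recover}

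In section \ref{sec:shifted} we construct a small exponent which kills $(\cO/M)^\times$ for a large integer $M$. In section \ref{sec:lattice} we use it to recover an element of $\cO$ from its ideal and its approximate absolute values. Theorems \ref{main} and \ref{main2} are then proved in sections \ref{sec:proof1} and \ref{sec:proof2}.

\subsection{Shifted prime divisors}\label{sec:shifted}
The following lemma adapts to an arithmetic progression the argument of Prachar used in \cite{APR} and \cite{AGP}. We need Linnik's theorem in a quantitative form, which follows from \cite[Cor.~1.4]{TZ}. There is an absolute constant $C$ with the following property. If $0<\kappa<1$ and all real zeros of Dirichlet $L$-functions modulo $q$ are at most $1-\kappa$, then
\begin{equation}\label{linnik}
\sum_{p\leq x,\ p\equiv 1\ (q)}\log p\gg\frac{\kappa x}{q}\qquad\text{for }x\geq(2q)^C.
\end{equation}

\begin{lemma}\label{exponent}
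There is an absolute constant $c$ such that for all $B\geq 16$ and $1\leq m\leq B$ there is a positive integer $t\leq B^{c\log\log B}$ for which at least $B^3$ primes $p$ satisfy
$$m\mid p-1\quad\text{and}\quad p-1\mid t.$$
\end{lemma}

\begin{proof}
Put $\nu=\lceil A\log B\rceil$ with $A$ a large absolute constant. Let $r_0,\dots,r_\nu$ be the least $\nu+1$ odd primes not dividing $m$, and put $Q=mr_0\cdots r_\nu$. Then $r_i\ll\nu^2$, so $\log Q\ll\nu\log\nu$.

By the theorem of Landau and Page \cite[Ch.~14]{Da} there is an absolute $c_1>0$ such that at most one primitive character of conductor at most $Q$ has a real zero $\beta>1-c_1/\log Q$. If this character exists and its conductor $q_1$ is divisible by some $r_i$, we discard one such $r_i$. Otherwise we discard $r_0$. Let $R$ be the product of the remaining $\nu$ primes. If $q_1$ divides $mR$, then it divides $m$, and in this case $1-\beta\gg q_1^{-1/2}(\log q_1)^{-2}\gg 1/m$ by loc.\ cit. So (\ref{linnik}) holds for all $q\mid mR$ with $\kappa\gg 1/(m\log Q)$.

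Put $Z=(2Q)^C$. For each of the $2^\nu$ divisors $e$ of $R$ we apply (\ref{linnik}) with $q=me$ and $x=meZ$. We find $\gg Z/(m(\log Q)^2)$ integers $1\leq u\leq Z$ such that $meu+1$ is prime. Hence there is one $u\leq Z$ for which $meu+1$ is prime for
$$\gg\frac{2^\nu}{m(\log Q)^2}$$
divisors $e$. This number exceeds $B^3$ if $A$ is large. We take $t=mRu$ and note that $\log t\ll\log Q\ll\log B\cdot\log\log B$.
\end{proof}

\subsection{Lattice reduction}\label{sec:lattice}
Put $d=\varphi(m)$ and let $\sigma$ run through the $d$ complex embeddings of $\Q(\zeta_m)$.

\begin{prop}\label{recover}
There is a deterministic classical algorithm with the following property. Its input consists of $m$, a nonzero ideal $\fa\subseteq\cO$, positive rational numbers $r_\sigma$, and a bound $B\geq 16$ for $m$ and the length of these data. If $\fa$ has a generator $\alpha$ with
$$\bigl|\log|\sigma\alpha|-\log r_\sigma\bigr|\leq\tfrac12B^{-c\log\log B}\quad\text{for all }\sigma,$$
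then the algorithm returns $\alpha$, up to a root of unity, in time $B^{O(\log\log B)}$.
\end{prop}

\begin{proof}
We find $t$ and the primes $p$ of Lemma \ref{exponent} by exhaustive search. Since $\log_2N\fa\leq B^2$, at least $m+5$ of these primes do not divide $N\fa$. Let $M\geq 2^{m+5}$ be the product of $m+5$ such primes. Each $p\mid M$ splits completely in $\cO$, is prime to $\alpha$ and satisfies $p-1\mid t$. Therefore
$$\alpha^t\equiv 1\equiv(N\fa)^t\mod M\cO.$$
Both $\alpha^t$ and $(N\fa)^t$ lie in $\fa^t$, and $\fa^t\cap M\cO=M\fa^t$. So $\alpha^t$ belongs to the known coset
$$\mathcal C=(N\fa)^t+M\fa^t.$$

Consider the Euclidean norm $\|x\|^2=\sum_\sigma|\sigma x|^2r_\sigma^{-2t}$. By hypothesis
$$\tfrac12\leq|\sigma\alpha|^tr_\sigma^{-t}\leq 2,$$
so $\|\alpha^t\|\leq 2\sqrt d$. On the other hand, a nonzero $y\in M\fa^t$ satisfies
$$\prod_\sigma|\sigma y|\,r_\sigma^{-t}\geq M^d\prod_\sigma|\sigma\alpha|^tr_\sigma^{-t}\geq(M/2)^d,$$
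and the inequality of arithmetic and geometric means gives
\begin{equation}\label{minimum}
\|y\|\geq M\sqrt d/2\geq 2^{m+4}\sqrt d.
\end{equation}

A basis of $M\fa^t$ has length $(tB)^{O(1)}$. Working to $(tB)^{O(1)}$ digits we find a rational quadratic form whose square root lies between $\|\cdot\|$ and $2\|\cdot\|$. For this form Babai's nearest plane algorithm \cite{Ba} finds in polynomial time an element of $\mathcal C$ whose length is at most $2^{d/2}$ times the least possible one. We obtain $x\in\mathcal C$ with
$$\|x\|\leq 2^{d/2+1}\|\alpha^t\|\leq 2^{d/2+2}\sqrt d.$$
Then $x-\alpha^t\in M\fa^t$ has norm at most $2^{d/2+3}\sqrt d$, and (\ref{minimum}) forces $x=\alpha^t$. Finally we factor $T^t-x$ over $\Q(\zeta_m)$ and return one of its roots in that field. All steps after the search take time $(tB)^{O(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof1}
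By Prop.~\ref{reduction} we may assume that $k=1$ and that $\chi$ is totally odd. This replaces $B$ by a fixed power of $B$ and requires $B^{O(1)}$ runs. We repeat each subroutine often enough to make the total failure probability less than $1/3$.

By Prop.~\ref{ideal} we compute $L(\chi,0)\cO$. If $m=2$, then $L(\chi,0)$ is a positive rational number by the analytic class number formula for $H$ and $F$, and we are done. Suppose $m>2$. Let $w$ be the least positive integer for which $\fa=wL(\chi,0)\cO$ is integral, and put $\alpha=wL(\chi,0)$. The ideal $\fa$ has length $B^{O(1)}$. The conjugates of $\alpha$ are at most $\exp(B^{O(1)})$ in absolute value by (\ref{fe}). Their product is a nonzero integer, so $\bigl|\log|\sigma\alpha|\bigr|\leq B^{O(1)}$ for all $\sigma$.

Let $B_1=B^a$ with $a$ a large absolute constant. By Prop.~\ref{approx} a) we find rational numbers $r_\sigma$ with
$$\bigl|\log|\sigma\alpha|-\log r_\sigma\bigr|\leq\tfrac12B_1^{-c\log\log B_1}$$
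in classical randomized time $B^{O(\log\log B)}$. After rounding, each $r_\sigma$ has $B^{O(1)}+O(\log B_1\log\log B_1)$ digits. So for $a$ large enough $B_1$ bounds $m$ and the length of $\fa$ and the $r_\sigma$. Prop.~\ref{recover} gives $\alpha$ up to a root of unity in classical time $B^{O(\log\log B)}$, and Prop.~\ref{approx} b) gives $L(\chi,0)$.

The only quantum steps are factorizations of integers of polynomial length and the algorithms of Prop.~\ref{ideal} and Prop.~\ref{approx} b). All of them take polynomial time. \qed

\subsection{Proof of Theorem \ref{main2}}\label{sec:proof2}
We keep the notation of section \ref{sec:proof1}. It suffices to find $\alpha$ up to a root of unity in quantum polynomial time, with the help of a table of length $B^{O(1)}$ which depends only on $B$ and is built into the circuit. We round in the unit lattice as in \cite{CDPR}, with a basis taken from the table.

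Put $\Log x=(\log|\sigma x|)_\sigma\in\R^d$. Let $\Lambda=\Log\cO^\times$, let $V$ be its real span and let $\Lambda^\vee\subset V$ be the dual lattice. If $u\in\cO^\times$ is not a root of unity, then $x=u\bar u$ is a totally positive unit different from $1$. The algebraic integer $x+x^{-1}-2$ is then totally positive, so one of its conjugates is at least $1$. It follows that nonzero vectors of $\Lambda$ have length $\gg 1$. By the transference bounds of \cite{LLS} the lattice $\Lambda^\vee$ has a basis $v_1,\dots,v_{d/2-1}$ with $|v_i|\leq m^{O(1)}$. The table lists these vectors to $B^{O(1)}$ digits, for all the $m\leq B^{O(1)}$ which can occur.

By Prop.~\ref{approx} a) we find in polynomial time a vector $y\in\Q^d$ such that $\epsilon=y-\Log\alpha$ satisfies $|\langle\epsilon,v_i\rangle|<1/4$ for all $i$. Lemma \ref{units}, applied to $\Q(\zeta_m)$ and the primes dividing $\fa$, gives some generator $\beta$ of $\fa$ as a product of powers. From this we compute $\Log\beta$ to $B^{O(1)}$ digits. Since
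$$(y-\Log\beta)-\epsilon=\Log(\alpha/\beta)\in\Lambda,$$
the vectors $\epsilon$ and $y-\Log\beta$ have the same projection to $V^\perp$, and $\langle\epsilon,v_i\rangle$ is the representative of $\langle y-\Log\beta,v_i\rangle$ modulo $\Z$ of least absolute value. These linear conditions determine $\epsilon$. Solving them loses only $B^{O(1)}$ digits, because $|v_i|\leq m^{O(1)}$ and the covolume of $\Lambda$ is at most $\exp(m^{O(1)})$ by the standard bound for regulators \cite{Le}.

We thus obtain the numbers $|\sigma\alpha|^2$ to any prescribed polynomial number of digits, and by rounding we obtain $\alpha\bar\alpha\in\cO$ exactly. The algorithm of Gentry and Szydlo, in the form proved by Lenstra and Silverberg \cite{LS}, computes from $\fa$ and $\alpha\bar\alpha$ in deterministic polynomial time a generator $\alpha'$ of $\fa$ with $\alpha'\bar\alpha'=\alpha\bar\alpha$. By Kronecker's theorem $\alpha'/\alpha$ is a root of unity. \qed

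\end{document}
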